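\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Four-variable identities of finite modular lattices]{On the four-variable identities of finite modular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Validity in all finite modular lattices is proved to be undecidable for identities in four variables. This number is the least possible. More generally, for variables ordered by a finite poset, the problem is decidable if and only if the modular lattice freely generated by the poset is finite. The proof applies Freese's technique to glued sums of submodule lattices, and rests on the undecidability, also proved here, of equations over finite fields with four automorphisms.
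\end{abstract}

\maketitle

\section{Introduction}

Three elements of a modular lattice generate at most $28$ elements (Dedekind \cite{ded}), so identities in three variables can be checked in one finite lattice. With more generators, decision problems become unsolvable. Hutchinson \cite{hut} and Lipshitz \cite{lip} found finitely presented modular lattices with unsolvable word problem; see \cite{htz} for related results, including the finite case. Freese \cite{fr80} showed that no relations are needed: the word problem is unsolvable for the free modular lattice on five generators. The corresponding statement for four generators is the main result of Herrmann \cite{h83}.

The finite modular lattices satisfy identities which fail in other modular lattices \cite{fr79}, so they pose a problem of their own. It was taken up by Herrmann in \cite{h24}. Theorem 1.2 of that paper asserts undecidability for identities in $n+6$ variables, where $n$ is the number of generators in the following theorem.

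\begin{thm}[Slobodskoi \cite{slo}]\label{slo}
There is a finitely presented group for which no algorithm decides whether a given word is trivial in all finite quotients.
\end{thm}

The value of $n$ reported in \cite{h24} exceeds $60$, and Problem 9.2 there asks for the least number of variables that gives undecidability. We show that the answer is four.

\begin{thm}\label{main}
No algorithm decides whether a lattice identity in four variables holds in all finite modular lattices. The four-variable identities which do hold are not recursively enumerable.
\end{thm}

The boundary can also be determined when order relations between the variables are prescribed. Let $P$ be a finite poset and $FM(P)$ the modular lattice freely generated by $P$. A \emph{$P$-equation} is an equation between lattice terms with variables from $P$. It \emph{holds} in $L$ if it is satisfied by every order preserving map $P\to L$. We write $1+1+1+1$ for the four-element antichain and $1+2+2$ for the disjoint union of chains with $1$, $2$ and $2$ elements.

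\begin{thm}\label{poset}
For a finite poset $P$ the following are equivalent.
\begin{enumerate}
\item No subset of $P$ is order isomorphic to $1+1+1+1$ or $1+2+2$.
\item $FM(P)$ is finite.
\item $FM(P)$ is residually finite.
\item The set of $P$-equations holding in all finite modular lattices is recursive.
\item $FM(P)$ has solvable word problem.
\end{enumerate}
\end{thm}

The equivalence of (1) and (2) is a theorem of Wille \cite{wil}, which we use. In a recent preprint, Higuchi \cite{hig} obtains undecidability for identities of orthomodular lattices in sixty variables.

On the side of terms we follow Freese \cite{fr80}. Two frames are joined along a line, the integers of one frame give ``stable'' coordinates for the other, and relations between stable coordinates are forced by reducing the frame (Sections \ref{frames} and \ref{coord}). The models are glued sums \cite{h73} over a projective plane in which some glueing maps have been altered. This idea comes from \cite{h83,h24}, but our components and glueing maps are different. They allow four elements to generate both frames, together with any number of prescribed elements of a chain ring (Sections \ref{glue} and \ref{models}).

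In \cite{h24}, arbitrary finite groups are to be generated by stable elements. As explained in Section \ref{remarks}, this cannot be done: in a finite lattice, groups of stable elements are solvable. Our proof therefore uses no result of \cite{h24}, and none of \cite{h83}. Groups enter in another way. Section \ref{fields} expresses multiplication of matrices of unbounded size by equations over finite fields with automorphisms, and passes from these to finite local rings. The parts are put together in Section \ref{unsolv}.

\section{Projective configurations of frames}\label{frames}

\subsection{Terms and lattices}
Except in Sections \ref{glue} and \ref{models}, joins and meets are written $x+y$ and $xy$. Inequalities $s\le t$ count as identities. Rings are associative with unit, modules are left modules, and $L(M)$ is the submodule lattice of $M$. Two properties of modular lattices will be used often: comparable complements of an element in an interval are equal, and $x\mapsto x+b$ is an isomorphism $[ab,a]\to[b,a+b]$ with inverse $y\mapsto ya$.

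A finite system of lattice relations in variables $\bar x$ is \emph{projective} if there is a list $\bar t(\bar x)$ of \emph{witnessing terms} with the following property. For every list $\bar a$ in a modular lattice, $\bar t(\bar a)$ satisfies the relations, and $\bar t(\bar a)=\bar a$ whenever $\bar a$ satisfies them.

\subsection{Frames and reduction}
An \emph{$n$-frame} in a modular lattice is a list $\Phi=(a_\bot;a_1,\dots,a_n;c_{12},\dots,c_{1n})$ such that, for $2\le j\le n$,
\[
a_j(a_1+\dots+a_{j-1})=a_1c_{1j}=a_jc_{1j}=a_\bot,\qquad
a_1+c_{1j}=a_j+c_{1j}=a_1+a_j .
\]
All entries may coincide. We call $(a_1,a_2,c_{12})$ the \emph{base} of $\Phi$. For $n\ge3$, the element $c_{23}=(a_2+a_3)(c_{12}+c_{13})$ is a complement of both $a_2$ and $a_3$ in $[a_\bot,a_2+a_3]$. If $T$ is a ring and $e_1,\dots,e_n$ is a basis of $T^n$, the \emph{canonical} frame of $L(T^n)$ has $a_i=Te_i$ and $c_{1j}=T(e_1-e_j)$.

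\begin{fact}[Huhn \cite{huhn}]\label{huhn}
For each $n$, the relations of an $n$-frame are projective.
\end{fact}

For $b\in[a_\bot,a_1]$ put $b_1=b$, $b_j=a_j(b+c_{1j})$ for $j>1$, and $B=\sum_j b_j$.

\begin{fact}[see \cite{fr79}]\label{red}
The \emph{lower} and \emph{upper reductions}
\[
\Phi_b=\bigl(a_\bot;\ b_j;\ c_{1j}(b_1+b_j)\bigr),\qquad
\Phi^b=\bigl(B;\ a_j+B;\ c_{1j}+B\bigr)
\]
are $n$-frames. Moreover $\Phi_{a_1}=\Phi=\Phi^{a_\bot}$.
\end{fact}

\begin{lem}\label{sub}
Let $\Phi$ have base $(d_1,d_2,d_3)$. If $a_\bot\le w_i\le d_i$ for all $i$ and $w_1+w_2=w_1+w_3=w_2+w_3$, then $(w_1,w_2,w_3)$ is the base of $\Phi_{w_1}$.
\end{lem}

\begin{proof}
Since $w_3\le d_3$, we have $w_1+d_3=w_2+d_3$. Hence $d_2(w_1+d_3)=w_2+d_2d_3=w_2$. Also $d_3(w_1+w_2)=d_3(w_1+w_3)=w_3$.
\end{proof}

\subsection{Linked frames}
Let $\Phi$ be a $4$-frame with base $(d_1,d_2,d_3)$. Let $\Psi$ be a $3$-frame, its entries marked by primes, with base $(d'_1,d'_2,d'_3)$. The pair $(\Phi,\Psi)$ is \emph{linked} if
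\[
d'_i=d_i+a'_\bot\quad(i=1,2,3),\qquad (a_1+a_2)a'_\bot=a_\bot,\qquad a_3+a_4\le a'_\bot .
\]
In that case $x\mapsto x+a'_\bot$ is an isomorphism of $[a_\bot,a_1+a_2]$ onto $[a'_\bot,a'_1+a'_2]$ which matches the bases.

\begin{lem}\label{linked}
The relations of a linked pair are projective.
\end{lem}

\begin{proof}
We change an arbitrary list in four steps. Each step is given by terms and leaves linked pairs unchanged. The notation always refers to the current frames.

(1) Use Fact \ref{huhn} to obtain a $4$-frame $\Phi$. Join $a_3+a_4$ to each entry meant for $\Psi$, and use Fact \ref{huhn} again to obtain a $3$-frame $\Psi$. Then $a_3+a_4\le a'_\bot$, and this is preserved by lower reductions.

(2) Put $z_i=d_id'_i$ and $w_i=z_i(z_j+z_k)$, where $\{i,j,k\}=\{1,2,3\}$. By modularity, any two of the $w_i$ have join $(z_1+z_2)(z_1+z_3)(z_2+z_3)$. Replace $\Phi$ by $\Phi_{w_1}$. By Lemma \ref{sub}, now $d_i\le d'_i$ for all $i$.

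(3) Lemma \ref{sub} applies to $\Psi$ and the elements $d_i+a'_\bot$. Replace $\Psi$ by $\Psi_{d_1+a'_\bot}$. Now $d'_i=d_i+a'_\bot$ for all $i$.

(4) Put $v=(a_1+a_2)a'_\bot$ and $v_i=d_ia'_\bot$. For $i\ne j$ we have $d_id'_j\le d'_id'_j=a'_\bot$, whence $d_id'_j=v_i$. Therefore
\[
v\le(d_i+d_j)d'_j=v_i+d_j,\qquad v=v(v_i+d_j)=v_i+v_j .
\]
By Lemma \ref{sub}, for $b=v_1$ we have $b_2=v_2$. Thus $B=v+b_3+b_4\le a'_\bot$ and $(a_1+a_2+B)a'_\bot=v+B=B$. It follows that $(\Phi^b,\Psi)$ is linked.
\end{proof}

\section{Coordinates and stable elements}\label{coord}

\subsection{The coordinate ring}
For a frame $\Phi$, let $R(\Phi)$ be the set of complements of $a_2$ in $[a_\bot,a_1+a_2]$.

\begin{fact}[von Neumann \cite{neu}; see \cite{fr79,fr80}]\label{ring}
For every $4$-frame $\Phi$ in a modular lattice, $R(\Phi)$ is a ring with zero $a_1$ and unit $c_{12}$. Its operations $\oplus,\ominus,\otimes$ are given by fixed lattice terms in the arguments and the entries of $\Phi$. In particular,
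\[
r\otimes s=(a_1+a_2)\bigl((r+c_{23})(a_1+a_3)+(s+c_{13})(a_2+a_3)\bigr).
\]
For the canonical frame of $L(T^4)$, the map $t\mapsto T(e_1-te_2)$ is a ring isomorphism of $T$ onto $R(\Phi)$.
\end{fact}

\subsection{Stable elements}
Call $r\in R(\Phi)$ \emph{stable} if $b_1\le r+b_2$ for all $b\in[a_\bot,a_1]$. This is a version of Freese's concept which does not require $r$ to be invertible. It depends only on the interval $[a_\bot,a_1+a_2]$ and the base. Let $R^\#(\Phi)$ be the set of stable elements.

\begin{lem}\label{stable}
Let $\Phi$ be a $4$-frame in a modular lattice.
\begin{enumerate}
\item $R^\#(\Phi)$ is a subring of $R(\Phi)$. For each $b\in[a_\bot,a_1]$, the map $\alpha_b(r)=r(b_1+b_2)$ is a ring homomorphism $R^\#(\Phi)\to R(\Phi_b)$, with kernel $\{r\mid b\le r\}$.
\item All idempotents of $R^\#(\Phi)$ are central. If $R^\#(\Phi)$ is finite, it is a direct product of local rings.
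\end{enumerate}
\end{lem}

\begin{proof}
(1) For stable $r$ we have $\alpha_b(r)+b_2=(r+b_2)(b_1+b_2)=b_1+b_2$, so $\alpha_b(r)\in R(\Phi_b)$. Zero and unit are stable and are mapped to zero and unit. Let $t$ be the term for a ring operation, and let $r,s$ be stable. Lattice terms are monotone, so
\[
t(\alpha_br,\alpha_bs,\Phi_b)\le t(r,s,\Phi)(b_1+b_2).
\]
The left side is a complement of $b_2$ in $[a_\bot,b_1+b_2]$. Hence $b_1\le t(r,s,\Phi)+b_2$. As $b$ is arbitrary, $t(r,s,\Phi)$ is stable. The two sides are comparable complements of $b_2$, so they are equal. For the same reason, $\alpha_b(r)=b$ if and only if $b\le r$.

(2) Put $r^*=(r+c_{23})(a_1+a_3)$ and $s^*=(s+c_{13})(a_2+a_3)$. By modularity,
\[
(r^*+s^*)(a_1+a_3)=r^*+s^*a_3=r^*+(sa_1+c_{13})a_3 .
\]
Thus $r\otimes s$ is zero if and only if
\begin{equation}\label{zero}
a_1\le r^*+(sa_1+c_{13})a_3 .
\end{equation}
Let $r,s,x$ be stable, with $r\otimes s$ zero. For $b=sa_1$, the kernel of $\alpha_b$ contains $s$ and hence $x\otimes s$. So $(x\otimes s)a_1\ge sa_1$, and \eqref{zero} shows that $r\otimes x\otimes s$ is zero.

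In ordinary ring notation, an idempotent $e$ therefore satisfies $ex(1-e)=0=(1-e)xe$ for all $x$, and so is central. A finite ring with central idempotents is a product of rings without nontrivial idempotents. In each factor every element is a unit or nilpotent, so the factors are local.
\end{proof}

\subsection{Integers}
For a $3$-frame define terms
\[
\tau(x)=\bigl((x+a_3)(a_2+c_{13})+c_{23}\bigr)(a_1+a_2),\qquad
\nu_0=a_1,\quad \nu_{k+1}=\tau(\nu_k).
\]
For the canonical frame of $L(T^3)$, the map $\tau$ takes $T(e_1-te_2)$, by way of $T(e_1-te_2-e_3)$, to $T(e_1-(t+1)e_2)$. So there $\nu_k=T(e_1-ke_2)$.

\begin{lem}\label{integers}
If $(\Phi,\Psi)$ is linked, then $s_k:=\nu_k(\Psi)\cdot(a_1+a_2)$ belongs to $R^\#(\Phi)$ for all $k\geq 0$.
\end{lem}

\begin{proof}
In any $3$-frame, $a_3$ and $c_{23}$ are complements of both $a_1+a_2$ and $a_2+c_{13}$ in $[a_\bot,a_1+a_2+a_3]$. So $\tau$ is a product of two perspectivities. It is thus an automorphism of $[a_\bot,a_1+a_2]$, and it fixes $a_2$. Hence $\nu_k(\Psi)\in R(\Psi)$ for every $3$-frame $\Psi$. Applied to a reduction $\Psi_b$, this gives
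\[
b_1\le\nu_k(\Psi_b)+b_2\le\nu_k(\Psi)+b_2 .
\]
So $\nu_k(\Psi)$ is stable for $\Psi$. The element $s_k$ is its preimage under an isomorphism matching the bases.
\end{proof}

\section{Glueing over a projective plane}\label{glue}

In this section and the next, $+$ and $\cap$ are operations on submodules, $\otimes$ is the tensor product over $\F_p$, and $\vee,\wedge$ are the operations of the lattice under construction.

\subsection{Glued sums}
We need the following case of \cite[Theorems 2.1 and 3.2]{h73}.

\begin{fact}[Herrmann]\label{sum}
Let $S$ be a finite lattice and let $L_X$ $(X\in S)$ be modular lattices of finite height such that
\begin{itemize}
\item[(a)] for $X\le Y$, the set $L_X\cap L_Y$ is a nonempty filter of $L_X$ and an ideal of $L_Y$, and the two orders agree on it;
\item[(b)] $L_X\cap L_Y\subseteq L_{X\wedge Y}\cap L_{X\vee Y}$ for all $X,Y$.
\end{itemize}
Then $\bigcup_XL_X$, with the transitive closure of the union of the orders, is a modular lattice in which each $L_X$ is an interval sublattice.
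\end{fact}

\subsection{Twisting}
Let $p\ge5$ be prime, $V=\F_p^3$ and $S=L(V)$. The atoms and coatoms of $S$ are called points and lines. Let $M,N$ be nonzero modules of finite length over an $\F_p$-algebra, and put $W=(V\otimes M)\oplus(V\otimes N)$. For $X\in S$ consider the submodules
\[
0_X=X\otimes N,\quad C=V\otimes N,\quad 1_X=X\otimes M+C,\quad
\hat X=X\otimes M+X\otimes N,
\]
and the interval $B_X=[0_X,1_X]$ of $L(W)$. Then
\begin{equation}\label{overlap}
C\in B_X\cap B_Y=[0_{X+Y},1_{X\cap Y}].
\end{equation}

Fix a point $u$ and four lines through $u$, to be called \emph{twisted}. For each twisted line $y$, suppose given an automorphism $\theta_y$ of the lattice $B_u\cap B_y$ which fixes every element comparable with $C$. Extend it by the identity to a permutation $\Theta_y$ of $B_y$. Let $L_y$ be the set $B_y$ with the order for which $\Theta_y:L_y\to B_y$ is an isomorphism. For all other $X\in S$, let $L_X=B_X$ and let $\Theta_X$ be the identity.

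\begin{lem}\label{twist}
The lattices $L_X$ satisfy the hypotheses of Fact \ref{sum}.
\end{lem}

\begin{proof}
By \eqref{overlap}, the $B_X$ satisfy (a) and (b). The underlying sets are unchanged, so it remains to check (a) for a twisted line $y$ and an element $X\ne y$ comparable with $y$. For this it suffices that $\Theta_y$ restrict to an automorphism of $B_X\cap B_y$. For $X=u$ this is the hypothesis. Otherwise $X=V$ or $X\cap u=0$. Then all elements of $B_X\cap B_u$ are comparable with $C$, and $\Theta_y$ is the identity on $B_X\cap B_y$.
\end{proof}

Let $L$ be the resulting modular lattice. All $0_X$ lie in $L_0=B_0$, so $0_X\vee0_Y=0_{X+Y}$. For $a\in L_X$ and $b\in L_Y$ it follows that
\begin{equation}\label{rule}
a\vee b=(a\vee0_{X+Y})\vee(b\vee0_{X+Y}).
\end{equation}
The inner joins are computed in $L_X$ and $L_Y$, and the outer one in $L_{X+Y}$. Meets are computed dually, using $1_{X\cap Y}$.

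\subsection{Four generators}

\begin{lem}\label{plane}
There are points $v_1,\dots,v_4$ such that every $\hat X$, with $X$ a point or a line, is the value in $L$ of a term in $g_i=\hat v_i$ $(1\le i\le4)$. The points and terms can be computed from $p$, $u$ and the twisted lines; they do not depend on $M$, $N$ or the $\theta_y$. Moreover, $g_2=(g_1\vee g_2)\wedge(g_2\vee g_3)$.
\end{lem}

\begin{proof}
Let $v$ be a point on a line $\ell$, and suppose that $v\ne u$ or that $\ell$ is not twisted. Then $\Theta_\ell$ fixes $\hat\ell$, $1_v$ and $v\otimes M+\ell\otimes N$. Hence
\[
\hat v\vee0_\ell=v\otimes M+\ell\otimes N=\hat\ell\wedge1_v .
\]
By \eqref{rule} and its dual, the map $X\mapsto\hat X$ therefore preserves the join of two points different from $u$. It also preserves the meet of two lines, provided that they meet in a point other than $u$ or that neither is twisted.

Take an untwisted line through $u$ as line at infinity. Choose affine coordinates in which the two axes and the diagonal have directions different from $u$. Let $v_1,v_2$ be the directions of the axes, $v_3=(0,0)$ and $v_4=(1,1)$. The operations just listed produce the line at infinity and the direction of the diagonal. They then produce the lines in these three directions through any affine point already obtained. From $(k,0)$ they give $(k+1,1)$ and $(k+1,0)$. So we obtain all $(k,0)$, all $(k,k)$, and all affine points. Next we obtain all lines, and all points other than $u$. Finally, $u$ is the meet of two untwisted lines, since $p+1\ge6$.

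The last claim holds because $v_1,v_2,v_3$ are not collinear and differ from $u$.
\end{proof}

\section{Basic models}\label{models}

\subsection{Lines over chain rings}
By a \emph{chain ring} we mean a ring $T$ with a nilpotent element $\pi$ such that $T\pi=\pi T$ and $F=T/T\pi$ is a skew field. Its left ideals are the $T\pi^k=\pi^kT$. Skew fields are included, with $\pi=0$. Residues in $F$ are marked by bars. In $L(T^2)$ put $\gen t=T(1,-t)$ and $\gen\infty=T(0,1)$.

\begin{lem}\label{line}
Let $T$ be a chain ring of characteristic $p$. Let $l<p$, and let $r_0,\dots,r_l\in T$ have distinct residues. Then $L(T^2)$ has an automorphism $\theta$ with $\theta\gen\infty=\gen\infty$ and $\theta\gen{r_k}=\gen k$ for all $k\le l$.
\end{lem}

\begin{proof}
Choose a permutation $\psi$ of $F$ with $\psi(\bar r_k)=k$. For $f\in F$ choose $d_f\in T$ with residue $\psi(f)-f$, taking $d_{\bar r_k}=k-r_k$. Let $\gamma_f$ be the module automorphism $(s,t)\mapsto(s,t-sd_f)$ of $T^2$. Let $\gamma_\infty$ be the identity, and put $\psi(\infty)=\infty$.

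For $U\in L(T^2)$, let $D_k(U)$ be the image in $F^2$ of the submodule $\{v\mid\pi^kv\in U\}$. These subspaces increase with $k$ and end in $F^2$. If $D_k(U)=F^2$, then $\pi^kT^2\subseteq U$ by Nakayama's lemma. If $k$ is least with $D_k(U)\ne0$, then $U\subseteq\pi^kT^2$, since each nonzero vector has the form $\pi^jv$ with $\bar v\ne0$.

Thus, if no $D_k(U)$ has dimension one, then $U=\pi^kT^2$ for some $k$. Such a $U$ is fixed by all $\gamma_f$, and we put $\theta U=U$. Otherwise exactly one subspace of dimension one occurs among the $D_k(U)$. We say that $U$ has \emph{type} $f$ if it is $F(1,-f)$, and type $\infty$ if it is $F(0,1)$. For $U$ of type $f$ put $\theta U=\gamma_fU$. The map $\gamma_f$ takes the submodules of type $f$ bijectively to those of type $\psi(f)$. So $\theta$ is a bijection, and its inverse has the same form. Also $\theta$ has the required values.

It remains to show that $U\subseteq U'$ implies $\theta U\subseteq\theta U'$. This is clear unless both have types and these differ. In that case take the least $k$ with $D_k(U)\ne0$. Then $D_k(U)$ has dimension one, and $D_k(U')$ contains it properly. Hence $U\subseteq\pi^kT^2\subseteq U'$, and so $\theta U\subseteq\pi^kT^2\subseteq\theta U'$.
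\end{proof}

\subsection{Two modules}
Let $T$ be a chain ring of characteristic $p$. Let $M$ and $N$ be free $T$-modules with bases $m_0,m_1,m_2$ and $n_0,n_1,n_2$. For each $i\in\{1,2\}$ and each additive map $\phi:T\to T$, let an operator $\omega_{i,\phi}$ act on $M$ and $N$ by
\[
\sum_jt_jm_j\mapsto\phi(t_0)m_i,\qquad \sum_jt_jn_j\mapsto\phi(t_i)n_0 .
\]
From now on $M$ and $N$ are regarded as modules over the $\F_p$-algebra generated by the scalars from $T$ and all $\omega_{i,\phi}$. They have finite length, and $M^\circ=Tm_1+Tm_2$ and $N^\circ=Tn_0$ are submodules. Define $\xi_1,\xi_2,\xi_3:M\to N$ by
\[
\xi_i\Bigl(\sum_jt_jm_j\Bigr)=t_0n_i+t_in_0\quad(i=1,2),\qquad
\xi_3\Bigl(\sum_jt_jm_j\Bigr)=t_0n_0 .
\]
These are homomorphisms: both $\xi_i\omega_{k,\phi}$ and $\omega_{k,\phi}\xi_i$ map $\sum_jt_jm_j$ to $\phi(t_0)n_0$ if $i=k$, and to $0$ otherwise. Moreover
\begin{equation}\label{xi}
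\xi_1M+\xi_2M=N,\qquad \xi_1M\cap\xi_2M=\xi_3M=N^\circ,\qquad \ker\xi_3=M^\circ .
\end{equation}

The operators $\omega_{i,\phi}$ annihilate $(M+N^\circ)/M^\circ$. So the basis $m_0,n_0$ identifies the interval $I=[M^\circ,M+N^\circ]$ of $L(M\oplus N)$ with $L(T^2)$. The element $\gen\infty$ corresponds to $J=M^\circ+N^\circ$.

\begin{lem}\label{extend}
Let $\theta$ be an automorphism of $I$ fixing $J$. Its extension by the identity is an automorphism of $L(M\oplus N)$ which fixes all elements comparable with $N$.
\end{lem}

\begin{proof}
No element of $I$ is comparable with $N$. The intervals $[M^\circ,J]$ and $[J,M+N^\circ]$ are finite chains, so $\theta$ fixes them pointwise. Let $U\in I$ and $U'\notin I$.

Suppose $U'\subseteq U$. If a vector of $U'$ had $m_0$-coordinate $t\ne0$, we could choose $\phi$ with $\phi(t)=1$ and apply $\omega_{1,\phi}$ and $\omega_{2,\phi}$ to get $m_1,m_2\in U'$. This would put $U'$ in $I$. Therefore $U'\subseteq U\cap J=\theta(U\cap J)\subseteq\theta U$.

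Suppose $U\subseteq U'$. Then $U'$ contains $M^\circ$, and it contains a vector with $n_i$-coordinate $t\ne0$ for some $i\in\{1,2\}$. Applying $\omega_{i,\phi}$ with $\phi(t)=1$ shows that $n_0\in U'$. Therefore $U'\supseteq U+J=\theta(U+J)\supseteq\theta U$.

So the extension preserves order, and the same holds for $\theta^{-1}$.
\end{proof}

\subsection{The model}

\begin{thm}\label{model}
For each prime $p\ge5$ one can compute a list $\bar t_p$ of lattice terms in four variables with the following property. Let $T$ be a chain ring of characteristic $p$, and let $r_0=0$, $r_1=1$, $r_2,\dots,r_l\in T$ have distinct residues, where $l<p$. Then there are a modular lattice $L$ and a list $\bar g=(g_1,\dots,g_4)$ in $L$ such that
\begin{enumerate}
\item $\bar t_p(\bar g)$ is a linked pair $(\Phi,\Psi)$;
\item there is a ring isomorphism $R(\Phi)\to T$ which takes the element $s_k$ of Lemma \ref{integers} to $r_k$, for all $k\le l$;
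\item $g_2=(g_1\vee g_2)\wedge(g_2\vee g_3)$;
\item $L$ is finite if $T$ is finite, and has height at most $18$ if $T$ is a skew field.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Section \ref{glue} to the above $M$ and $N$. Let $e_1,e_2,e_3$ be a basis of $V$, and take
\[
u=\F_pe_1,\qquad y_0=u+\F_pe_2,\qquad y_i=u+\F_p(ie_2+e_3)\quad(i=1,2,3).
\]
The twisted lines are $y_0,\dots,y_3$. Put $w_1=w_2=e_2$ and $w_3=e_3$, so that $w_i\notin y_i$. For $i=1,2,3$, let $\theta_{y_i}$ be induced by the automorphism
\[
e_1\otimes m+z\ \mapsto\ e_1\otimes m+w_i\otimes\xi_im+z\qquad(m\in M,\ z\in C)
\]
of the module $1_u$. This automorphism is the identity on $C$ and on $1_u/C$, so it fixes the submodules comparable with $C$. Next, identify $M\oplus N$ with $1_u/0_{y_0}$ by $(m,n)\mapsto e_1\otimes m+e_3\otimes n$. Let $\theta_{y_0}$ be the extension, by Lemma \ref{extend}, of the map $\theta$ of Lemma \ref{line}.

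Lemmas \ref{twist} and \ref{plane} now give $L$, $\bar g$ and (3). If $T$ is finite, so is $L$. If $T$ is a skew field, then the intervals $L_0$ and $L_V$ below and above $C$ have height at most $9$ each. This proves (4).

Call an element \emph{available} once a term for it in $\bar g$ has been given. All terms below depend on $p$ only. By Lemma \ref{plane}, $\hat X$ is available for all points and lines $X$.

\smallskip
\emph{Step 1: the element $C$.}
Let $i\in\{1,2,3\}$. We have $\hat u\vee0_{y_i}=u\otimes M+0_{y_i}$. Applying $\Theta_{y_i}$ and adding $\hat y_i$ gives $\hat y_i+V\otimes\xi_iM$. This submodule is not contained in $1_u$, so it is fixed by $\Theta_{y_i}$ and equals $\hat u\vee\hat y_i$. For a point $v$ not on $y_i$, the dual of \eqref{rule} yields
\begin{equation}\label{image}
(\hat u\vee\hat y_i)\wedge\hat v=(y_i\otimes N+V\otimes\xi_iM)\cap(v\otimes N)=v\otimes\xi_iM .
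\end{equation}
By \eqref{xi}, $v\otimes N$ is available for all points $v$ on neither $y_1$ nor $y_2$. These points span $V$. So $C$ is available, and so are $0_X=\hat X\wedge C$ and $1_X=\hat X\vee C$ for all points and lines $X$.

\smallskip
\emph{Step 2: the frame $\Phi$.}
For $i=1,2,3$ put
\[
G_i=0_u+\{e_1\otimes m-w_i\otimes\xi_im\mid m\in M\}.
\]
In $L_{y_i}$ we have $\hat y_i\wedge1_u=\Theta_{y_i}^{-1}(u\otimes M+0_{y_i})=G_i+0_{y_i}$. The rest of this step takes place in $L_u=B_u$, where the operations are $+$ and $\cap$. Intersecting $G_i+0_{y_i}$ with $\hat u+0_{u+\F_pw_i}$ shows that $G_i$ is available. Write
\[
(A\,|\,A'\,|\,A'')=0_u+e_1\otimes A+e_2\otimes A'+e_3\otimes A''
\]
for submodules $A$ of $M$ and $A',A''$ of $N$. Then $\hat u=(M\,|\,0\,|\,0)$ and $G_3\cap\hat u=(M^\circ\,|\,0\,|\,0)$. By \eqref{image} and \eqref{xi}, the elements $(0\,|\,\xi_1M\,|\,0)$ and $(0\,|\,\xi_2M\,|\,0)$, their meet $(0\,|\,N^\circ\,|\,0)$, and $(0\,|\,0\,|\,N^\circ)$ are available. Hence so are
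\begin{gather*}
a_\bot=(M^\circ\,|\,N^\circ\,|\,0),\qquad a_1=(M\,|\,N^\circ\,|\,0),\qquad a_2=(M^\circ\,|\,N^\circ\,|\,N^\circ),\\
a_3=(M^\circ\,|\,\xi_1M\,|\,0),\qquad a_4=(M^\circ\,|\,\xi_2M\,|\,0),\\
c_{12}=a_\bot+G_3,\qquad c_{13}=a_\bot+G_1,\qquad c_{14}=a_\bot+G_2 .
\end{gather*}
The module $(M\,|\,N\,|\,N^\circ)/a_\bot$ is annihilated by the $\omega_{i,\phi}$ and has the $T$-basis
\[
e_1\otimes m_0,\quad e_3\otimes n_0,\quad e_2\otimes n_1,\quad e_2\otimes n_2 .
\]
So the corresponding interval of $L$ is a copy of $L(T^4)$. The elements listed form its canonical frame $\Phi$.

\smallskip
\emph{Step 3: the frame $\Psi$.}
Put $y=y_0$, and write
\[
(A\,\|\,A'\,\|\,A'')=0_y+e_1\otimes A+e_2\otimes A'+e_3\otimes A''
\]
for submodules $A,A'$ of $M$ and $A''$ of $N$. The map $x\mapsto x\vee0_y=x+0_y$ takes $[a_\bot,a_1+a_2]$ onto the interval $I$. It is the identity when both intervals are identified with $L(T^2)$. Since $\theta$ fixes $0$, $\gen0$, $\gen\infty$ and $\gen1$, the available elements
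\[
a_\bot+0_y=(M^\circ\,\|\,0\,\|\,0),\quad a_1+0_y,\quad a_2+0_y,\quad c_{12}+0_y
\]
are fixed by $\Theta_y$. The elements $(0\,\|\,M\,\|\,0)$ and $D=0_y+(e_1-e_2)\otimes M$ have the form $\hat v\vee0_y$ and are available, too. These two, and all sums and intersections formed next, are not contained in $1_u$. They are therefore fixed by $\Theta_y$, and the sums and intersections are joins and meets in $L$. We obtain
\[
(0\,\|\,M^\circ\,\|\,0)=\bigl((M^\circ\,\|\,0\,\|\,0)+D\bigr)\cap(0\,\|\,M\,\|\,0),
\]
and then
\begin{gather*}
a'_\bot=(M^\circ\,\|\,M^\circ\,\|\,0),\qquad a'_1=a'_\bot+a_1,\qquad a'_2=a'_\bot+a_2,\\
a'_3=(M^\circ\,\|\,M\,\|\,0),\qquad c'_{12}=a'_\bot+c_{12},\qquad c'_{13}=a'_\bot+D .
\end{gather*}
As in Step 2, the interval $[a'_\bot,(M\,\|\,M\,\|\,N^\circ)]$ of $L$ is a copy of $L(T^3)$, with basis $e_1\otimes m_0$, $e_3\otimes n_0$, $e_2\otimes m_0$. The elements listed form its canonical frame $\Psi$. Let $\bar t_p$ be the list of terms found for the entries of $\Phi$ and $\Psi$.

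\smallskip
\emph{Step 4: the link.}
For $x\in[a_\bot,a_1+a_2]$ we have
\[
x\vee a'_\bot=\Theta_y(x+0_y)+a'_\bot .
\]
In the given coordinates, the map $x\mapsto x\vee a'_\bot$ is therefore $\theta$. It matches the bases. Being injective, it forces $(a_1\vee a_2)\wedge a'_\bot=a_\bot$. Also $a_3\vee a_4=a_\bot\vee0_y\le a'_\bot$. This proves (1). Finally, $\nu_k(\Psi)$ has coordinates $\gen k$, so $s_k$ has coordinates $\theta^{-1}\gen k=\gen{r_k}$. Now (2) follows from Fact \ref{ring}.
\end{proof}

\section{Finite fields and local rings}\label{fields}

\subsection{Tables}
A \emph{table} consists of a finite set $\Gamma$, elements $e,h\in\Gamma$, and a set $\Delta\subseteq\Gamma^3$. We require that, for each $a\in\Gamma$, the set $\Delta$ contain $(e,a,a)$ and $(a,e,a)$, as well as $(a,a',e)$ and $(a',a,e)$ for some $a'$. The table is \emph{finitely realizable} if there is a map $a\mapsto\tilde a$ into a finite group such that $\tilde h\ne\tilde e$ and $\tilde a\tilde b=\tilde c$ for all $(a,b,c)\in\Delta$.

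Finite realizability is undecidable by Theorem \ref{slo}. Indeed, given a finite group presentation and a word $w$, let $\Gamma$ consist of the following elements of the free group and their inverses: $e=1$, the generators, and all prefixes of $h=w$ and of the relators. Let $\Delta$ consist of the triples $(a,b,c)$ with $ab=c$ in the free group, together with $(\rho,e,e)$ for each relator $\rho$. This table is finitely realizable exactly if $w$ is nontrivial in some finite quotient of the presented group.

\subsection{Equations with automorphisms}
Throughout this subsection, $(i,j,k)$ ranges over the permutations of $(1,2,3)$. With a table we associate a system $\Sigma$ of equations. Its unknowns are field automorphisms $\sigma_0,\dots,\sigma_3$ and field elements $y,v,x,z,z'$, $a_{ij}$ $(a\in\Gamma)$ and $x_{\delta ijk}$ $(\delta\in\Delta)$. The equations are the following.
\begin{itemize}
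\item[(E1)] $\sigma_0y=y+1$ and $\sigma_iy=y$, while $\sigma_0$ fixes all unknown elements other than $y$.
\item[(E2)] $\sigma_ka_{ij}=a_{ij}$ for $a\in\Gamma$.
\item[(E3)] $a_{ij}b_{jk}-c_{ik}=x_{\delta ijk}-\sigma_jx_{\delta ijk}$ for $\delta=(a,b,c)\in\Delta$.
\item[(E4)] $\sigma_1v=\sigma_3v=v$, $\ \sigma_2z=z$, $\ zz'=1$, and $(h_{12}-e_{12})v-z=x-\sigma_2x$.
\end{itemize}
The idea is that the compositum of two finite fields of coprime degrees is their tensor product. Its elements can be read as matrices, and matrix multiplication is then a field product followed by a trace.

To make this precise, let $K$ be a finite field with automorphisms $\sigma_1,\sigma_2,\sigma_3$ whose orders are prime to the characteristic. Let $\mu_i:K\to K$ be the average over the group generated by $\sigma_i$. Then $\mu_i$ is a projection onto the fixed field of $\sigma_i$ and is linear over that field. Its kernel is the image of $1-\sigma_i$. All the $\sigma_i$ and $\mu_i$ commute with one another.

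Let $K_{ij}$ be the fixed field of $\sigma_k$, and $K_i$ the common fixed field of $\sigma_j$ and $\sigma_k$. Each $f\in K_{ij}$ defines an additive map
\[
[f]_{ij}:K_j\to K_i,\qquad s\mapsto\mu_j(fs).
\]
For $f\in K_{ij}$, $g\in K_{jk}$ and $s\in K_k$ we have
\[
\mu_j\bigl(f\mu_k(gs)\bigr)=\mu_j\mu_k(fgs)=\mu_k\bigl(\mu_j(fg)s\bigr).
\]
In other words,
\begin{equation}\label{compose}
[f]_{ij}\circ[g]_{jk}=[\mu_j(fg)]_{ik}.
\end{equation}

\begin{pro}\label{field}
If $\Sigma$ has a solution in a finite field, then the table is finitely realizable. If the table is finitely realizable, then for every prime $p$ the system $\Sigma$ has a solution in a finite field of characteristic $p$.
\end{pro}

\begin{proof}
Consider a solution in a finite field $F$ of characteristic $q$. The automorphism $\sigma_0$ permutes $y+\F_q$ in a cycle of length $q$, so its $q$-part moves $y$. The $q$-part of $\sigma_i$ fixes $y$. The $q$-subgroups of the cyclic group $\operatorname{Aut}F$ form a chain, so the $q$-part of $\sigma_i$ is a power of $\sigma_0$. Hence $\sigma_1,\sigma_2,\sigma_3$ have orders prime to $q$ on the fixed field $K$ of $\sigma_0$. This field contains all unknown elements other than $y$.

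Abbreviate $[a_{ij}]_{ij}$ to $[a]_{ij}$. Applying $\mu_j$ to (E3) and using \eqref{compose} gives
\[
[a]_{ij}[b]_{jk}=[c]_{ik}\qquad\text{for }(a,b,c)\in\Delta .
\]
Applying $\mu_2$ to (E4) gives $[h]_{12}v-[e]_{12}v=z\ne0$. We pass from three indices to one in the way familiar from Dowling geometries \cite{dow}. For $(a,b,c)\in\Delta$,
\[
[a]_{12}[e]_{21}[b]_{12}=[a]_{12}[e]_{21}[b]_{13}[e]_{32}
=[a]_{12}[b]_{23}[e]_{32}=[c]_{13}[e]_{32}=[c]_{12}.
\]
So the maps $\tilde a=[a]_{12}[e]_{21}$ of $K_1$ into itself satisfy $\tilde a\tilde b=\tilde c$. They also satisfy $\tilde a[e]_{12}=[a]_{12}$, which shows that $\tilde h\ne\tilde e$. They generate a finite semigroup with identity $\tilde e$ in which each $\tilde a$ is invertible, that is, a finite group.

Conversely, let $a\mapsto\tilde a$ realize the table in a finite group $G$. Choose distinct primes $q_1,q_2,q_3$ larger than $p$ and $|G|$, and let $F$ have degree $pq_1q_2q_3$ over $\F_p$. Choose automorphisms $\sigma_0$ of order $p$ and $\sigma_i$ of order $q_i$. The common fixed field of $\sigma_1,\sigma_2,\sigma_3$ has degree $p$, and in it $1$ has trace $0$. By the additive form of Hilbert's Theorem 90, it contains an element $y$ with $\sigma_0y=y+1$.

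Let $K$ be the fixed field of $\sigma_0$. Then $K_i$ has degree $q_i$, we have $K_{ij}\cong K_i\otimes_{\F_p}K_j$, and $\mu_j$ restricts on $K_j$ to $q_j^{-1}\operatorname{Tr}_{K_j/\F_p}$. The trace form is nondegenerate, so $f\mapsto[f]_{ij}$ is a bijection of $K_{ij}$ onto $\operatorname{Hom}_{\F_p}(K_j,K_i)$.

Choose linear maps $\iota_i:\F_pG\to K_i$ and $\kappa_i:K_i\to\F_pG$ with $\kappa_i\iota_i=\mathrm{id}$. Let $G$ act on $\F_pG$ by left multiplication, and define $a_{ij}\in K_{ij}$ by $[a_{ij}]_{ij}=\iota_i\tilde a\kappa_j$. By \eqref{compose} and injectivity, $\mu_j(a_{ij}b_{jk})=c_{ik}$ for $(a,b,c)\in\Delta$. Put $v=\iota_2(1)$, $z=\iota_1(\tilde h-\tilde e)$ and $z'=z^{-1}$. Then $\mu_2((h_{12}-e_{12})v)=z$. The kernel of $\mu_j$ is the image of $1-\sigma_j$, so the remaining elements $x_{\delta ijk}$ and $x$ can be found in $K$.
\end{proof}

\begin{cor}
It is undecidable whether a finite system of equations has a solution in some finite field with four automorphisms. The characteristic may be left free or fixed in advance.
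\end{cor}

For undecidability of difference equations in rings of sequences, where zero divisors are available, see \cite{psw}.

\subsection{Passing to rings}
We turn $\Sigma$ into a quasi-identity $\beta_\Sigma$ in the language of rings. Its variables are $t_0,\dots,t_3$ and, for each unknown element $w$ of $\Sigma$, five variables $w,w^{(0)},\dots,w^{(3)}$. Its premises are the equations of $\Sigma$, with $\sigma_iw$ replaced by $w^{(i)}$, together with all equations
\[
t_iw=w^{(i)}t_i\qquad(0\le i\le3).
\]
Its conclusion is $t_0t_1t_2t_3=0$.

\begin{lem}\label{local}
If $\beta_\Sigma$ fails in a finite local ring, then $\Sigma$ has a solution in a finite field. If $\Sigma$ has a solution in a finite field of characteristic $p$, then $\beta_\Sigma$ fails in a finite chain ring of characteristic $p$.
\end{lem}

\begin{proof}
Consider a counterexample in a finite local ring $R$ with radical $\mathfrak m$. By Wedderburn's theorem, $F=R/\mathfrak m$ is a field. Let $\F_q$ be its prime field, and fix $i$. Since $t_i\ne0$ and $\mathfrak m$ is nilpotent, $t_i$ lies in $\mathfrak m^k\setminus\mathfrak m^{k+1}$ for some $k\ge0$. The bimodule $H=\mathfrak m^k/\mathfrak m^{k+1}$ is a module over $F\otimes_{\F_q}F\cong\prod_{\sigma\in\operatorname{Aut}F}F$. So $H$ is the direct sum of the sub-bimodules
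\[
H_\sigma=\{\eta\in H\mid \eta f=\sigma(f)\eta\text{ for all }f\in F\}.
\]
Choose $\sigma_i$ such that the class of $t_i$ has a nonzero component in $H_{\sigma_i}$. Then $t_iw=w^{(i)}t_i$ implies that $\sigma_i$ maps the residue of $w$ to that of $w^{(i)}$. Thus the residues solve $\Sigma$ in $F$.

Conversely, take a solution in $F$, where $\sigma_i$ is the map $f\mapsto f^{p^{k_i}}$ with $k_i\ge 0$. Form the skew polynomial ring $F[\pi]$ with $\pi f=f^p\pi$. Its quotient by $\pi^n$, for $n>k_0+\dots+k_3$, is a finite chain ring. There $\beta_\Sigma$ fails with $t_i=\pi^{k_i}$ and $w^{(i)}=\sigma_iw$.
\end{proof}

\section{Unsolvability}\label{unsolv}

\begin{pro}\label{reduction}
Given a ring quasi-identity $\beta$ in $m\ge1$ variables and a prime $p>4m+1$, one can compute a lattice identity $\beta^*$ in four variables with the following properties.
\begin{enumerate}
\item If $\beta$ holds in all rings, then $\beta^*$ holds in all modular lattices.
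\item If $\beta$ holds in all finite local rings, then $\beta^*$ holds in all finite modular lattices.
\item If $\beta$ fails in a chain ring $T$ of characteristic $p$, then $\beta^*$ fails at $\bar g$ in one of the lattices constructed from $T$ in Theorem \ref{model}.
\end{enumerate}
\end{pro}

\begin{proof}
Write $\beta$ as $\bigwedge_jf_j(\bar z)=0\Rightarrow f(\bar z)=0$. Substitute $\bar t_p$ into the witnessing terms of Lemma \ref{linked}. This gives terms in four variables whose values form a linked pair $(\Phi,\Psi)$ under every assignment in a modular lattice. Define
\[
z_i=s_{2i}\oplus s_{2i+1}\quad(1\le i\le m),\qquad b=a_1\cdot\prod_jf_j(\bar z),
\]
where the ring terms are evaluated in $R(\Phi)$ and the product is a meet. Let $\beta^*$ be the identity $b\le f(\bar z)$.

Suppose that $\beta^*$ fails under an assignment in a modular lattice $L$. By Lemmas \ref{integers} and \ref{stable}, the $z_i$ are stable, and the kernel of $\alpha_b$ contains all $f_j(\bar z)$ but not $f(\bar z)$. So $\beta$ fails in a homomorphic image of $R^\#(\Phi)$. If $L$ is finite, this image is a product of finite local rings by Lemma \ref{stable}(2), and $\beta$ fails in one of the factors. This proves (1) and (2).

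Now let $\zeta_1,\dots,\zeta_m\in T$ be a counterexample to $\beta$. Put $r_0=0$ and $r_1=1$. For $i=1,\dots,m$ in turn, choose $r_{2i}$ and put $r_{2i+1}=\zeta_i-r_{2i}$, in such a way that $r_0,\dots,r_{2i+1}$ have distinct residues. This is possible: as $p$ is odd, at most $4i+1<p$ residues are excluded for $r_{2i}$. Apply Theorem \ref{model} with $l=2m+1$. The pair $\bar t_p(\bar g)$ is linked, so the witnessing terms leave it unchanged. The isomorphism $R(\Phi)\to T$ takes $z_i$ to $\zeta_i$. Hence $f_j(\bar z)=a_1$ for all $j$, and $b=a_1$. But $f(\bar z)$ is a complement of $a_2$ different from $a_1$, so $b\not\le f(\bar z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given a table, compute $\Sigma$, the quasi-identity $\beta=\beta_\Sigma$, a prime $p$ as in Proposition \ref{reduction}, and $\beta^*$. We apply Proposition \ref{field} and Lemma \ref{local}. If the table is finitely realizable, then $\beta$ fails in a finite chain ring of characteristic $p$, and so $\beta^*$ fails in a finite modular lattice. If it is not, then $\beta$ holds in all finite local rings, and so $\beta^*$ holds in all finite modular lattices. Since finite realizability is undecidable, the first claim follows. The second follows because the identities which fail in some finite modular lattice are recursively enumerable.
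\end{proof}

For Theorem \ref{poset} we also need a version without finiteness. It uses Mihailova's subgroup \cite{mih} of a product of two free groups.

\begin{pro}\label{height}
No recursive set of four-variable identities contains all those valid in every modular lattice and none of those failing in a modular lattice of height at most $18$.
\end{pro}

\begin{proof}
Let $E$ be the free group on $\gamma_1,\dots,\gamma_n$. By the Novikov--Boone theorem we may choose $n$ and finitely many relators $\rho_j$ which present a group $G$ with unsolvable word problem. For a word $w$, let $\beta_w$ be the following ring quasi-identity in $4n+1$ variables: if $x_i,y_i$ $(1\le i\le n)$ are units with inverses $x'_i,y'_i$, if every $x_i$ commutes with every $y_k$, and if $t$ commutes with all $x_iy_i$ and all $\rho_j(\bar x)$, then $t$ commutes with $w(\bar x)$. Fix a prime $p>16n+5$.

If $w=1$ in $G$, then $(w,1)$ lies in the subgroup of $E\times E$ generated by the $(\gamma_i,\gamma_i)$ and the $(\rho_j,1)$. So $\beta_w$ holds in all rings, and $\beta_w^*$ holds in all modular lattices.

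Suppose $w\ne1$ in $G$. Let $E\times E$ act on the rational function field $\F_p(t_g\mid g\in G)$ by $(a,b)t_g=t_{agb^{-1}}$. Since $E\times E$ is an orderable group, the skew group ring embeds into a skew field of Malcev--Neumann series \cite{bhn}. There $\beta_w$ fails for $x_i=(\gamma_i,1)$, $y_i=(1,\gamma_i)$ and $t=t_1$. By Proposition \ref{reduction}(3), $\beta_w^*$ fails in a modular lattice of height at most $18$. A recursive set as in the statement would thus solve the word problem of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poset}]
By \cite{wil}, (1) implies (2), and clearly (2) implies (3) and (5). Under (3), the $P$-equations holding in all finite modular lattices are those holding in all modular lattices. Both this set and its complement are recursively enumerable, so (4) follows. It remains to refute (4) and (5) when $P$ has a subset $Q$ isomorphic to $1+1+1+1$ or $1+2+2$.

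Every order preserving map from $Q$ into a lattice extends to $P$: send $a$ to the join of the images of the $q\le a$ in $Q$, or to the meet of all images if there is no such $q$. So we may assume $P=Q$. For $1+1+1+1$, apply Theorem \ref{main} and Proposition \ref{height}.

Let $P=1+2+2$ consist of $x<x'$, $y<y'$ and $z$. Replace each identity $\beta^*$ in the two preceding proofs by its instance $\beta^*(x,x'y',y,z)$. This $P$-equation holds wherever $\beta^*$ does. If $\beta^*$ fails at the list $\bar g$ of Theorem \ref{model}, then, by part (3) of that theorem, the instance fails for
\[
x=g_1,\quad x'=g_1+g_2,\quad y=g_3,\quad y'=g_2+g_3,\quad z=g_4 .
\]
So both reductions remain valid.
\end{proof}

\section{Remarks}\label{remarks}

The proof of Theorem \ref{main} applies to every class which contains the finite lattices of Theorem \ref{model} and lies in the variety generated by all finite modular lattices. The theorem also shows that this variety has no recursively enumerable equational basis.

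Lemma \ref{stable}(2) explains why Section \ref{fields} is needed. The unit group of a finite local ring is an extension of a group of prime power order by a cyclic group. So every group of stable units in a finite modular lattice is solvable. This conflicts with \cite[Lemma 7.3 and Theorem 7.4]{h24}, according to which any finite group is generated by stable elements of a finite modular lattice; the definition of stability used there implies ours. The element associated there with $g\in G$ is the graph of right multiplication by $g$ on $\F_pG$, in an interval consisting of all submodules. It is stable only if $Ig\subseteq I$ for every left ideal $I$. This fails for $G=S_3$, $g=(1\,3)$ and the left ideal generated by $1-(1\,2)$.

The statement of the main theorem of \cite{h24} is nevertheless true, by Theorem \ref{main}. We have not examined whether the difficulty also concerns \cite{h83}, from which that model is quoted. In any case, unsolvability of the word problem for the free modular lattice on four generators follows from Proposition \ref{height}.

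Our arguments for finite and for arbitrary modular lattices use different identities, since Section \ref{fields} depends on finiteness. We do not know whether one family of identities can serve for both.

\begin{prob}
Are the identities valid in all modular lattices recursively inseparable from those failing in some finite modular lattice?
\end{prob}

\end{document}
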